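\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\oT}{\overline{T}}
\newcommand{\Cech}{\check{C}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\im}{im}
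\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Berthelot's conjecture via Newton's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Ertl and Vezzani: the relative rigid cohomology of a smooth and proper morphism is an overconvergent $F$-isocrystal, and it is a vector bundle on every proper frame, smooth or not. Newton's method shows that the de Rham cohomology of a tube is independent of its radius in a suitable range, and the Cartan--Serre argument then gives finiteness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cohomology groups of the fibers of a smooth and proper family should form a local system on the base. In de Rham cohomology this is expressed by the Gau\ss--Manin connection, and in $\ell$-adic cohomology by the smooth and proper base change theorems. When Berthelot introduced rigid cohomology \cite{Ber86}, he proposed overconvergent $F$-isocrystals as its local systems and conjectured the corresponding statement.

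The liftable case is due to Berthelot \cite[Th\'eor\`eme 5]{Ber86} and Tsuzuki \cite{Tsu}. Shiho \cite{Shi} proved a version for a restricted class of frames, and Caro \cite{Caro} a version for arithmetic $D$-modules; see \cite{Laz} for a survey. For constant coefficients, the conjecture was settled by Ertl and Vezzani \cite{EV}, who realize motives in solid quasi-coherent modules and use the dualizability of smooth and proper motives. Qin \cite{Qin} has since treated arbitrary coefficients, by means of a six-functor formalism on analytic stacks. He also reports an independent proof by D'Addezio through edged crystalline cohomology, which we have not seen.

Our aim is to prove the theorem of \cite{EV} directly on the de Rham complexes that define rigid cohomology.

\subsection{The conjecture}

Let $k$ be a perfect field of characteristic $p>0$ and put $K=W(k)[1/p]$. Varieties are separated $k$-schemes of finite type. A \emph{frame} $(T,\oT,\mfP)$ consists of an open immersion of varieties $T\subset\oT$ and a closed immersion of $\oT$ in a $p$-adic formal scheme $\mfP$, locally topologically of finite type over $W(k)$. It is \emph{proper} if $\oT$ is, and it is a frame \emph{over} $S$ if a map $T\to S$ is given.

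An \emph{overconvergent isocrystal} $\mcE$ on $S$ assigns to each proper frame over $S$ a coherent $j^\dagger\mcO$-module $\mcE_\mfP$ on the tube $\tube{\oT}_\mfP$. To each morphism $u$ of such frames it assigns an isomorphism $u^*\mcE_\mfP\simeq\mcE_{\mfP'}$, compatibly with composition. An \emph{overconvergent $F$-isocrystal} carries in addition an isomorphism $F_S^*\mcE\simeq\mcE$.

A morphism $f\colon X\to S$ gives rise to $j^\dagger\mcO$-modules $R^qf_{\rig*}(X/(T,\oT,\mfP))$, together with base change maps and Frobenius maps (see \S\ref{sec:comparison}). For $f$ smooth and proper, the conjecture \cite[(4.3)]{Ber86} asks that these modules be coherent and these maps invertible.

\subsection{The main result}

The following is the main theorem of \cite{EV}. We obtain it as Corollary~\ref{cor:main}.

\begin{thm*}
Let $f\colon X\to S$ be a smooth and proper morphism of $k$-varieties and let $q\geq0$. There is a canonical overconvergent $F$-isocrystal on $S$ whose value on any proper frame $(T,\oT,\mfP)$ over $S$ is
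\[
R^qf_{\rig*}(X/(T,\oT,\mfP)).
\]
This $j^\dagger\mcO$-module is locally free of finite rank, that is, a vector bundle on $\tube{T}^\dagger_\mfP$.
\end{thm*}

We do not assume that $f$ is projective or liftable, nor that $S$ or $\mfP$ is smooth or reduced.

To explain the proof, extend $X_T$ to a proper $\oT$-scheme $Y$, with arbitrary singularities over the boundary. Locally on $\tube{\oT}_\mfP$, the equations of $\oT$ are bounded by some $\eta<1$, and the strict neighborhoods of $\tube{T}_\mfP$ are given by $|g|\geq\rho$ for a function $g$ and $\rho\to1$. Fix such a neighborhood, with affinoid algebra $A$. Embed the members of an affine cover of $Y$ in affine spaces, and let $H^q_\lambda(Y/A)$ be the \v Cech--de Rham cohomology of their tubes of radius $\lambda$. Smoothness is used only for the following statement (Corollary~\ref{cor:radius}).

\begin{prop*}
There is an integer $c$, independent of $\rho$, such that $H^q_\lambda(Y/A)$ is independent of $\lambda$ in the range $\eta\rho^{-c}<\lambda<\rho^c$.
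\end{prop*}

Properness is used to show that shrinking the radius is a compact operation on cohomology (Proposition~\ref{prop:compact}). A compact isomorphism forces finiteness, and a length count then yields the following (Proposition~\ref{prop:projective}).

\begin{prop*}
For $\eta<\lambda<1$ and $\rho$ close to $1$, the $A$-module $H^q_\lambda(Y/A)$ is finite projective and commutes with base change.
\end{prop*}

Rigid cohomology is obtained by letting first $\rho$ and then $\lambda$ tend to $1$. After the first limit the range of radii is the whole interval $(\eta,1)$, so the second limit changes nothing.

\subsection{Why tubes of fixed radius?}

Consider the family $xy=g$. For $\lambda<|g|$, the tube $|xy-g|\leq\lambda$ in the unit bidisc is the product of an annulus and a disc. For $\lambda\geq|g|$ it is star-shaped around the origin. Thus a tube of fixed radius does not detect the degenerate fiber once $|g|$ is close to $1$. Newton's method shows that this holds in general, so there is no need to improve the singularities of $Y$.

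As a result, the proof uses no motives, condensed mathematics, duality, alterations or crystalline cohomology. Besides the definition and functoriality of rigid cohomology and basic facts on affinoids, its inputs are Nagata's compactification theorem, the finiteness of coherent cohomology of proper schemes, and Banach's open mapping theorem. We treat constant coefficients only, as in the main theorem of \cite{EV}.

The closest earlier approach is Shiho's \cite{Shi}. He already attacks the conjecture through cohomology of a fixed radius, but obtains finiteness from log crystalline cohomology and alterations. The tube algebras we use are Ogus' universal enlargements \cite{Ogus}, and absolute rigid cohomology is written as a homotopy limit over overconvergent tubes in \cite{CCMT}. The homotopy formula and the treatment of Frobenius are in the manner of Monsky and Washnitzer \cite{MW}, and Newton's method with controlled denominators is familiar from Elkik's work \cite{Elk}. The proof of Proposition~\ref{prop:compact} uses Grothendieck's \v Cech--Alexander complexes \cite{Gro}. The passage from compactness to finiteness is the argument of Cartan--Serre \cite{CS} and Kiehl \cite{Kie}. Deducing local freeness from constancy on infinitesimal neighborhoods is standard for crystals.

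\subsection{Organization of the paper}

Section~\ref{sec:tubes} proves the two propositions above and does not involve rigid cohomology. In Section~\ref{sec:rigid} we pass to the limit, treat Frobenius, and deduce the theorem.

\section{The de Rham cohomology of tubes}\label{sec:tubes}

In this section $R$ is a $W(k)$-algebra topologically of finite type, $\mfa\subset R$ is an ideal containing $p$, and $g$ is an element of $R$. We fix a proper $R/\mfa$-scheme $Y$ which is smooth over the locus where $g$ is invertible.

\subsection{Charts and tubes}

\begin{dfn}
A \emph{chart} is an affine open $U\subset Y$ together with a surjection of $R$-algebras $R[x]=R[x_1,\dots,x_N]\to\mcO(U)$. We denote its kernel by $J$. A \emph{morphism} of charts $U\to U'$ is an inclusion $U\subset U'$ together with an $R$-algebra map $R[x']\to R[x]$ lifting the restriction of functions.
\end{dfn}

A morphism exists whenever $U\subset U'$. As $Y$ is separated, any two charts have a product $U\times U'$, namely $U\cap U'$ with the coordinates $(x,x')$. We fix a finite family $\mcU=(U_1,\dots,U_m)$ of charts covering $Y$. A contravariant functor $F$ from charts to abelian groups has a \v Cech complex
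\[
\Cech^n(\mcU,F)=\prod_{i_0,\dots,i_n}F(U_{i_0}\times\dots\times U_{i_n}).
\]
We write $\Cech_<(\mcU,F)$ for its quotient indexed by $i_0<\dots<i_n$. When $F$ takes values in complexes, the same symbols denote total complexes.

\begin{rmk}\label{rmk:cech}
We will use two formal properties of \v Cech complexes.
\begin{enumerate}
\item In a category with binary products, consider two families such that each member of either one maps to a member of the other. Then their \v Cech complexes with values in any $F$ are homotopy equivalent. Indeed, any two refinement maps are homotopic, through an alternating sum of maps of the form $F(\alpha)$.
\item If $F$ comes from a presheaf on the affine opens of $Y$, then $\Cech(\mcU,F)\to\Cech_<(\mcU,F)$ is a homotopy equivalence \cite[Tag 01FG]{Stacks}.
\end{enumerate}
\end{rmk}

\begin{notn}
A \emph{radius} is an element of $p^\Q\cap(0,1)$. The letters $\eta,\rho,\lambda,\mu$ denote radii. Points of affinoids are Berkovich points, so that affinoids are compact. If $I$ is an ideal in a noetherian ring of functions bounded by $1$, we write $|I|$ for the function $\max_{h\in I}|h|$. It can be computed on any finite set of generators.
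\end{notn}

\begin{dfn}
An \emph{$(\eta,\rho)$-algebra} is an affinoid $K$-algebra $A$ with a continuous $W(k)$-algebra map $R\to A$ such that $|\mfa|\leq\eta$ and $|g|\geq\rho$ at every point. The \emph{tube of radius $\lambda$} of a chart $U$ over $A$ is the affinoid
\[
[U]_\lambda=\{\,|x_1|,\dots,|x_N|\leq1,\ |J|\leq\lambda\,\}
\]
in the closed unit polydisc over $A$. We let $\Omega_\lambda(U/A)$ be its complex of global differential forms relative to $A$, and we put
\[
\Omega^\dagger_\lambda(U/A)=\varinjlim_{\lambda'>\lambda}\Omega_{\lambda'}(U/A),\qquad
C_\lambda(A)=\Cech_<(\mcU,\Omega^\dagger_\lambda(-/A)),\qquad
H^q_\lambda(Y/A)=H^q(C_\lambda(A)).
\]
\end{dfn}

Only the radius is enlarged in $\Omega^\dagger_\lambda$: the base and the polydisc stay fixed. We omit $A$ from the notation when it is clear.

\subsection{Homotopies}

Let $A$ be an $(\eta,\rho)$-algebra and $\alpha\colon U\to U'$ a morphism of charts, viewed as a polynomial map. Let $v\in A[x]^{N'}$ satisfy $|v|<1$ on $[U]_\lambda$. If $\alpha+v$ sends $[U]_\lambda$ into $[U']_\mu$, it induces a map $\Omega^\dagger_\mu(U')\to\Omega^\dagger_\lambda(U)$. Indeed, given $\mu'>\mu$, the open conditions $|v|<1$ and $|J'|\circ(\alpha+v)<\mu'$ hold on some $[U]_{\lambda'}$ with $\lambda'>\lambda$, by compactness.

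\begin{prop}\label{prop:homotopy}
With $\alpha$ and $v$ as above, assume that $\alpha+tv$ sends $[U]_\lambda\times\{|t|\leq1\}$ into $[U']_\lambda$. Then $\alpha$ and $\alpha+v$ induce homotopic maps $\Omega^\dagger_\lambda(U')\to\Omega^\dagger_\lambda(U)$. The assumption holds whenever $|v|\leq\lambda$ on $[U]_\lambda$.
\end{prop}

\begin{proof}
Let $\omega$ be a form on $[U']_{\lambda'}$ with $\lambda'>\lambda$. By the same compactness argument, $\alpha+tv$ sends $[U]_{\tau\lambda}\times\{|t|\leq\tau\}$ into $[U']_{\lambda'}$ for some $\tau>1$. Write the pull-back of $\omega$ as
\[
\omega'+dt\wedge\sum_{n\geq0}t^n\omega_n,
\]
where $\omega'$ does not involve $dt$ and $\omega_n\in\Omega_{\tau\lambda}(U)$. Since $\tau^n\|\omega_n\|\to0$, the series $\theta(\omega)=\sum\omega_n/(n+1)$ converges, and $d\theta+\theta d=(\alpha+v)^*-\alpha^*$. The last assertion follows from the inequality $|h(y+w)-h(y)|\leq|w|$, valid for $h\in R[x']$ and $|y|,|w|\leq1$.
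\end{proof}

\begin{cor}\label{cor:ordered}
The projection $\Cech(\mcU,\Omega^\dagger_\lambda)\to C_\lambda(A)$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
Two morphisms $U\to U'$ differ by a vector with entries in $J$, so they induce the same map on the cohomology of $\Omega^\dagger_\lambda$. Hence $U\mapsto H^q(\Omega^\dagger_\lambda(U))$ is a presheaf on the affine opens of $Y$. By Remark~\ref{rmk:cech}(2), the projection is an isomorphism on the second pages of the spectral sequences of the two double complexes.
\end{proof}

We now use smoothness. One step of Newton's method pushes a tube into a thinner one.

\begin{prop}\label{prop:newton}
For each chart $U$ there is an integer $c\geq0$ with the following property. If $\eta\rho^{-c}<\mu\leq\lambda<\rho^c$ and $A$ is an $(\eta,\rho)$-algebra, the restriction $\Omega^\dagger_\lambda(U/A)\to\Omega^\dagger_\mu(U/A)$ is a homotopy equivalence.
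\end{prop}

\begin{proof}
Put $I=J^2+\mfa R[x]$. Since $\mcO(U)[1/g]$ is smooth over $R/\mfa$, the square-zero extension of $R/\mfa$-algebras
\[
(R[x]/I)[1/g]\longrightarrow(R[x]/J)[1/g]=\mcO(U)[1/g]
\]
has a section. Write it as $x\mapsto x+v$, where the entries of $v$ lie in $J[1/g]$. For $h\in J$ we then have $h(x+v)\in I[1/g]$. Taylor's formula gives, modulo $I[1/g][t]$,
\[
h(x+tv)\equiv h(x)+t\sum_iv_i\,\partial_ih(x)\equiv(1-t)h(x)+t\,h(x+v)\equiv(1-t)h(x).
\]
Let $h$ run over a finite set of generators of $J$. Choose $c$ so that the $g^cv_i$ come from $J$ and the $g^c\bigl(h(x+tv)-(1-t)h(x)\bigr)$ come from $I[t]$.

By inserting finitely many radii between $\mu$ and $\lambda$, with consecutive ratios at most $\rho^c/\lambda$, we may assume $\lambda^2\leq\rho^c\mu$. Then $|I|\leq\max(\lambda^2,\eta)\leq\rho^c\mu$ on $[U]_\lambda$. On $[U]_\lambda\times\{|t|\leq1\}$ we therefore have
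\[
|v|\leq\rho^{-c}\lambda<1,\qquad|h(x+tv)-(1-t)h(x)|\leq\mu.
\]
Thus $x+tv$ preserves both $[U]_\lambda$ and $[U]_\mu$, and $x+v$ sends $[U]_\lambda$ into $[U]_\mu$. By Proposition~\ref{prop:homotopy}, pull-back along $x+v$ is a homotopy inverse of the restriction.
\end{proof}

From now on, $c$ is the largest of the integers attached to the finitely many charts occurring in $\Cech_<(\mcU,-)$.

\begin{cor}\label{cor:radius}
If $\eta\rho^{-c}<\mu\leq\lambda<\rho^c$, the restriction $H^q_\lambda(Y/A)\to H^q_\mu(Y/A)$ is bijective for every $(\eta,\rho)$-algebra $A$.\qed
\end{cor}

\subsection{Finiteness}

Let $A$ be an $(\eta,\rho)$-algebra. Choose a map $R\langle y_1,\dots,y_d\rangle\to A$ which is surjective after inverting $p$, and let $A_0$ be its image. This ring is noetherian and $p$-adically complete, and $A_0[1/p]=A$.

For a $p$-torsion-free noetherian ring $B$ with an ideal $J$, and for $e\geq1$, we put
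\[
B_e=B[J^e/p]=\sum_{j\geq0}p^{-j}J^{ej}\subset B[1/p],\qquad r_e=|p|^{1/e}.
\]
Given a chart $U$, apply this to $B=A_0[x]$ and the ideal generated by $J$. The tube $[U]_{r_e}$ is the rational domain $|J^e|\leq|p|$, so its algebra is $\widehat{B_e}[1/p]$, the completion being $p$-adic. As $dB_e\subset p^{-1}B_e\otimes_B\Omega^1_{B/A_0}$, the lattices
\[
p^{-i}\,\widehat{B_e}\otimes_B\Omega^i_{B/A_0}\subset\Omega^i_{r_e}(U)
\]
form a subcomplex, functorial in $U$. We let $\Lambda_e$ be the result of applying $\Cech(\mcU,-)$ to it. Its terms are $p$-adically complete, $p$-torsion-free $A_0$-modules. We have $\Lambda_e[1/p]=\Cech(\mcU,\Omega_{r_e})$, and there are restriction maps $\Lambda_{e+1}\to\Lambda_e$.

The next statement uses the properness of $Y$, but no smoothness.

\begin{prop}\label{prop:compact}
For all $e,n\geq1$ and all $q$, the image of $H^q(\Lambda_{e+1})\to H^q(\Lambda_e/p^n)$ is a finite $A_0$-module.
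\end{prop}

\begin{proof}
We show that the image of the map of complexes $\Lambda_{e+1}\to\Lambda_e/p^n$ has finite cohomology modules. This suffices, as $A_0$ is noetherian.

\smallskip\noindent\textit{Step 1: The terms of the image.}
For $(B,J)$ as above, put $F(B)=\im(B_{e+1}\to B_e/p^nB_e)$. Since $J^e\subset pB_e$, this ring is killed by $J^{en}$. As a $B$-algebra it is generated by finitely many elements of $J^{e+1}/p\subset JB_e$, and these are nilpotent modulo $p^n$. Hence $F(B)$ is a finite $B$-module. Its formation commutes with flat base change in $B$. In particular it does not change when $B$ is replaced by its $J$-adic completion.

The image of $\Lambda_{e+1}\to\Lambda_e/p^n$ is the total complex of a first quadrant double complex, whose $i$-th row is isomorphic to $\Cech(\mcU,F^i)$ with $F^i=F(B)\otimes_B\Omega^i_{B/A_0}$. It is enough to prove that each row has finite cohomology modules.

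\smallskip\noindent\textit{Step 2: Localizing the charts.}
Put $Y_0=Y\otimes_RA_0$. A \emph{formal chart} is an affine open $U\subset Y_0$ with an immersion $U\to\A^N_{A_0}$, not necessarily closed. The formal completion of $\A^N_{A_0}$ along $U$ is an affine noetherian formal scheme $\Spf B$, and we put $J=\ker(B\to\mcO(U))$. A morphism $U\to U'$ is a map of completions over $A_0$ extending an inclusion $U\subset U'$. Giving one amounts to lifting the functions $x'|_U$ to $B$. So, as before, morphisms exist whenever $U\subset U'$, and products are given by $U\cap U'$ with the coordinates $(x,x')$.

Charts give formal charts by base change, compatibly with products, and we keep the notation $\mcU$ for the resulting cover of $Y_0$. By Step 1, $F^i$ extends to formal charts by the same formula, using continuous differential forms. Its $J$-adic filtration has at most $en$ steps, so it is enough to treat a graded piece $G=J^aF^i/J^{a+1}F^i$. Now $G(U)$ is a finite $\mcO(U)$-module. If $U'\subset U$ is an affine open with the induced immersion, then $B\to B'$ is flat and $J'=JB'$, so
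\begin{equation}\label{eq:qc}
G(U')=G(U)\otimes_{\mcO(U)}\mcO(U').
\end{equation}

\smallskip\noindent\textit{Step 3: Coherence.}
Let $\mcC^l$ be the product over $(i_0,\dots,i_l)$ of the direct images to $Y_0$ of the coherent sheaves attached to the modules $G(U_{i_0}\times\dots\times U_{i_l})$. These sheaves form a complex $\mcC$ of quasi-coherent $\mcO_{Y_0}$-modules. They are acyclic because $Y_0$ is separated, so $R\Gamma(Y_0,\mcC)=\Cech(\mcU,G)$.

By \eqref{eq:qc}, $\Gamma(U_j,\mcC)$ is the \v Cech complex of the family $(U_i\cap U_j)_i$, where $U_i\cap U_j$ has the coordinates of $U_i$. Every member of this family maps to $U_j$, and $U_j$ is itself a member. By Remark~\ref{rmk:cech}(1), $\Gamma(U_j,\mcC)$ is $\mcO(U_j)$-linearly homotopy equivalent to
\[
G(U_j)\to G(U_j\times U_j)\to G(U_j\times U_j\times U_j)\to\cdots,
\]
which is a complex of finite $\mcO(U_j)$-modules. Hence $\mcC$ has coherent cohomology sheaves. Coherent sheaves on the proper $A_0$-scheme $Y_0$ have finite cohomology modules \cite[Th\'eor\`eme 3.2.1]{EGA}. As $\mcC$ is bounded below, each $H^q(Y_0,\mcC)$ is finite over $A_0$.
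\end{proof}

\begin{prop}\label{prop:finite}
Let $\eta<\lambda$. There is a radius $\rho$ such that $H^q_\lambda(Y/A)$ is a finite $A$-module for all $q$ and all $(\eta,\rho)$-algebras $A$.
\end{prop}

\begin{proof}
Choose $e$ with $\lambda<r_e$, and then $\rho$ with $\eta\rho^{-c}<\lambda$ and $r_{e+2}<\rho^c$. By Corollary~\ref{cor:ordered} we have restriction maps
\[
H^q_{r_{e+2}}(Y/A)\to H^q(\Lambda_{e+2})[\tfrac1p]\to H^q(\Lambda_{e+1})[\tfrac1p]\to H^q_{r_e}(Y/A)\to H^q(\Lambda_e)[\tfrac1p]\to H^q_\lambda(Y/A).
\]
By Corollary~\ref{cor:radius}, the first term maps bijectively to the fourth and to the sixth. Hence the second and third terms have the same image $M$ in the fifth, and $M$ surjects onto $H^q_\lambda(Y/A)$. We prove that $M$ is finite over $A$.

Let $Z'\subset\Lambda^q_{e+1}$ and $Z''\subset\Lambda^q_{e+2}$ be the modules of cocycles. The triples
\[
(z,w,y)\in(Z'\oplus Z''\oplus\Lambda_e^{q-1})[1/p]\quad\text{with}\quad z=w+dy\ \text{ in }\Lambda_e[1/p]
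\]
form a $K$-Banach space. By the equality of images just noted, it surjects onto $Z'[1/p]$. The open mapping theorem provides $s\geq0$ such that every $z\in Z'$ satisfies
\[
p^sz=w+dy\quad\text{in }\Lambda_e,\qquad\text{for some }w\in Z'',\ y\in\Lambda_e^{q-1}.
\]
Proposition~\ref{prop:compact} provides $w_1,\dots,w_l\in Z''$ such that every $w\in Z''$ satisfies
\[
w=\sum_ia_iw_i+dy'+p^{s+1}z'\quad\text{in }\Lambda_{e+1},\qquad\text{for some }a_i\in A_0,\ y'\in\Lambda_{e+1}^{q-1},\ z'\in\Lambda^q_{e+1}.
\]
Here $z'\in Z'$, because $\Lambda_{e+1}$ has no $p$-torsion. Starting from any $z_0\in Z'$ and combining the two equations, we find inductively $z_{j+1}\in Z'$, $a_{ij}\in A_0$ and $y_j\in\Lambda_e^{q-1}$ with
\[
p^sz_j=\sum_ia_{ij}w_i+dy_j+p^{s+1}z_{j+1}\quad\text{in }\Lambda_e.
\]
Multiplying by $p^j$ and summing over $j$ gives
\[
p^sz_0=\sum_i\Bigl(\sum_jp^ja_{ij}\Bigr)w_i+d\Bigl(\sum_jp^jy_j\Bigr).
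\]
Thus the classes of $w_1,\dots,w_l$ generate $M$.
\end{proof}

\subsection{Local freeness and base change}

Any affinoid algebra over an $(\eta,\rho)$-algebra is again one. In particular, we may work over infinitesimal neighborhoods of points.

\begin{prop}\label{prop:projective}
Let $\eta,\lambda,\rho$ be as in Proposition~\ref{prop:finite} and let $A$ be an $(\eta,\rho)$-algebra. Then $H^q_\lambda(Y/A)$ is a finite projective $A$-module. For every map of affinoid algebras $A\to A'$, the natural map
\begin{equation}\label{eq:bc}
H^q_\lambda(Y/A)\otimes_AA'\longrightarrow H^q_\lambda(Y/A')
\end{equation}
is bijective.
\end{prop}

\begin{proof}
The algebra of an affinoid subdomain of a polydisc over $A$ is flat over $A$. So $C_\lambda(A)$ is a bounded complex of flat modules with finite cohomology. It therefore receives a quasi-isomorphism from a bounded complex of finite projective modules, which remains a quasi-isomorphism after any base change \cite[\S5, Lemmas 1 and 2]{Mum}. If $A'$ is \emph{finite} over $A$, tensor products with $A'$ need no completion, and
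\begin{equation}\label{eq:finitebc}
C_\lambda(A)\otimes_AA'=C_\lambda(A').
\end{equation}

Let $\mfm\subset A$ be a maximal ideal, and put $\kappa=A/\mfm$ and $A_n=A/\mfm^n$. Over $A_\mfm$ we can represent $C_\lambda(A)$ by a bounded complex $P$ of finite free modules whose differential vanishes modulo $\mfm$. Since $\kappa/K$ is finite and separable, $A_n\to\kappa$ has a $K$-algebra section. The tube of a chart over $A_n$ is the base change, along this section, of its tube over $\kappa$: both are affinoid subdomains of the same polydisc, and they have the same points. The \v Cech differentials come from coordinate projections, so $C_\lambda(A_n)\simeq C_\lambda(\kappa)\otimes_\kappa A_n$. Writing $\ell$ for the length and summing over all degrees, we get from \eqref{eq:finitebc}
\[
\ell\bigl(H^*(P\otimes A_n)\bigr)=\ell(A_n)\dim_\kappa H^*(P\otimes\kappa)=\ell(A_n)\rk P=\ell(P\otimes A_n).
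\]
Hence the differential of $P$ vanishes modulo $\mfm^n$ for all $n$, and it is zero by Krull's intersection theorem. This proves that $H^q_\lambda(Y/A)$ is projective, and that \eqref{eq:bc} is bijective when $A'$ is finite over $A$.

In general, \eqref{eq:bc} is a map of finite projective $A'$-modules. For any maximal ideal $\mfm'\subset A'$, the field $A'/\mfm'$ is finite over both $A$ and $A'$. So the reduction of \eqref{eq:bc} modulo $\mfm'$ is the identity of $H^q_\lambda(Y/(A'/\mfm'))$, and \eqref{eq:bc} is bijective.
\end{proof}

\section{Relative rigid cohomology}\label{sec:rigid}

Let $f\colon X\to S$ be smooth and proper, and let $(T,\oT,\mfP)$ be a frame over $S$. By Nagata's theorem \cite{Con}, $X_T$ is a dense open subscheme of a proper $\oT$-scheme $Y$. Being proper over $T$, it is also closed in $Y_T$, so $Y_T=X_T$.

\subsection{Passing to the limit}\label{sec:comparison}

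We recall the construction of $Rf_{\rig*}=Rf_{\rig*}(X/(T,\oT,\mfP))$ from \cite{Ber86} and \cite[\S10]{CT}. It may be carried out with any proper $\oT$-scheme $Y$ such that $Y_T=X_T$, and it is local on $\mfP$. So let $\mfP=\Spf R$ and $\oT=\Spec R/\mfa$, and choose a finite cover $\mcU$ of $Y$ by charts.

Each chart $U$ defines a frame $(U_T,U,\widehat{\A}^N_\mfP)$ which is smooth over $(T,\oT,\mfP)$. Let $\pi_U\colon\tube{U}\to\tube{\oT}_\mfP$ be the induced map of tubes. Zariski descent reads
\begin{equation}\label{eq:def}
Rf_{\rig*}=\Cech\bigl(\mcU,\ U\mapsto R\pi_{U*}\,j^\dagger\Omega^\bullet_{\tube{U}/\tube{\oT}_\mfP}\bigr).
\end{equation}
This complex is independent of the choices, and it is functorial in $X$ and in the frame \cite[\S\S10.4--10.5]{CT}. When a morphism lifts to the \v Cech diagrams of frames, it acts by pull-back of differential forms.

Choose elements $g_0=p,g_1,\dots,g_r$ of $R$ whose common zero set in $\oT$ is $\oT\setminus T$.

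\begin{dfn}
An affinoid open $V\subset\tube{\oT}_\mfP$ is \emph{small} if $|g|=\max_i|g_i|$ on $V$ for some $g\in\{g_0,\dots,g_r\}$. We then fix such a $g$, and put $V_\rho=V\cap\{|g|\geq\rho\}$ and $A_\rho=\mcO(V_\rho)$.
\end{dfn}

Affinoid subdomains of small affinoids are small. As $g_0$ is invertible on $\tube{\oT}_\mfP$, every affinoid open has a finite rational cover by small ones. If $V$ is small, then $|\mfa|\leq\eta$ on $V$ for some radius $\eta$, so $A_\rho$ is an $(\eta,\rho)$-algebra. The locus of $\oT$ where $g$ is invertible lies in $T$, so Section~\ref{sec:tubes} applies.

Let $D$ be an affinoid open of $\tube{\oT}_\mfP$, or of some $\tube{U}$, lying over $V$. The affinoids $D\cap\{|g|\geq\rho\}$ are cofinal among the traces on $D$ of strict neighborhoods \cite[\S1.2]{Ber96}. Cohomology on $D$ commutes with filtered colimits, so Tate's acyclicity theorem gives, for any coherent sheaf $\mathcal F$,
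\begin{equation}\label{eq:dagger}
R\Gamma(D,j^\dagger\mathcal F)=\varinjlim_{\rho\to1}\Gamma(D\cap\{|g|\geq\rho\},\mathcal F).
\end{equation}

\begin{prop}\label{prop:comparison}
Let $V$ be small, with $|\mfa|\leq\eta$ on $V$, and let $\lambda>\eta$. Restriction of forms induces an isomorphism
\[
H^q(V,Rf_{\rig*})\xrightarrow{\ \sim\ }\varinjlim_{\rho\to1}H^q_\lambda(Y/A_\rho).
\]
\end{prop}

\begin{proof}
The space $\pi_U^{-1}(V)$ is admissibly covered by the tubes $[U]_\mu$ over $\mcO(V)$, where $\mu\geq\lambda$ runs through a sequence increasing to $1$. By \eqref{eq:def} and \eqref{eq:dagger},
\[
R\Gamma(V,Rf_{\rig*})=R\varprojlim_\mu\ \varinjlim_\rho\ \Cech(\mcU,\Omega_\mu(-/A_\rho)).
\]
The inverse systems $(\Omega_\mu)_\mu$ and $(\Omega_\mu^\dagger)_\mu$ are interlaced. By Corollary~\ref{cor:ordered}, the right hand side is therefore $R\varprojlim_\mu\varinjlim_\rho C_\mu(A_\rho)$. For fixed $\mu$ we have $\eta\rho^{-c}<\lambda\leq\mu<\rho^c$ once $\rho$ is close to $1$. So $\varinjlim_\rho C_\mu(A_\rho)\to\varinjlim_\rho C_\lambda(A_\rho)$ is a quasi-isomorphism by Corollary~\ref{cor:radius}. The inverse system is thus constant on cohomology, and the claim follows.
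\end{proof}

\begin{cor}\label{cor:crystal}
The $j^\dagger\mcO$-module $R^qf_{\rig*}(X/(T,\oT,\mfP))$ is locally free of finite rank. For every morphism $u\colon(T',\oT',\mfP')\to(T,\oT,\mfP)$ of frames over $S$, the base change map of $j^\dagger\mcO$-modules
\[
u^*R^qf_{\rig*}(X/(T,\oT,\mfP))\longrightarrow R^qf_{\rig*}(X/(T',\oT',\mfP'))
\]
is an isomorphism.
\end{cor}

\begin{proof}
Both assertions are local. We may assume that $\mfP=\Spf R$ and $\mfP'=\Spf R'$, and work with small affinoids $V\subset\tube{\oT}_\mfP$ and $V'\subset\tube{\oT'}_{\mfP'}$ such that $u(V')\subset V$. Primes refer to the second frame, on which we use the base changes of $Y$ and $\mcU$.

Let $\eta$ bound both $|\mfa|$ on $V$ and $|\mfa'|$ on $V'$. Choose $\lambda>\eta$, take $\rho$ as in Proposition~\ref{prop:finite}, and put $M=H^q_\lambda(Y/A_\rho)$. This is a finite projective $A_\rho$-module.

Since $u$ sends $\tube{T'}_{\mfP'}$ into $\tube{T}_\mfP$, we have $|g'|<1$ on the compact set $V'\cap\{|u^*g|\leq\rho\}$. Hence $u(V'_{\rho'})\subset V_\rho$ for $\rho'$ close to $1$. The base change of a chart has ideal $JR'[x]+\mfa'R'[x]$, so its tubes of radius at least $\lambda$ over $A'_{\rho'}$ are those of the original chart. Propositions~\ref{prop:comparison} and~\ref{prop:projective}, together with \eqref{eq:dagger}, now give
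\begin{equation}\label{eq:sections}
H^q\bigl(V',Rf_{\rig*}(X/(T',\oT',\mfP'))\bigr)\simeq\varinjlim_{\rho'}H^q_\lambda(Y/A'_{\rho'})\simeq M\otimes_{A_\rho}\Gamma(V',j^\dagger\mcO).
\end{equation}
These maps are induced by pull-back of forms, and the formula holds, naturally, for all affinoid subdomains of $V'$.

Taking for $u$ the identity, we find that $R^qf_{\rig*}|_V=M\otimes_{A_\rho}j^\dagger\mcO_V$. This is the $j^\dagger\mcO$-module attached to a vector bundle on the strict neighborhood $V_\rho$, which proves the first assertion. For general $u$, \eqref{eq:sections} identifies the base change map on $V'$ with the identity of $M\otimes_{A_\rho}j^\dagger\mcO_{V'}$.
\end{proof}

\subsection{Frobenius structures}

Let $X_T^{(p)}$ be the base change of $X_T$ along the absolute Frobenius of $T$. It is again smooth and proper over $T$.

\begin{prop}\label{prop:frobenius}
The relative Frobenius $X_T\to X_T^{(p)}$ induces an isomorphism
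\[
R^qf_{\rig*}(X_T^{(p)}/(T,\oT,\mfP))\xrightarrow{\ \sim\ }R^qf_{\rig*}(X_T/(T,\oT,\mfP)).
\]
\end{prop}

\begin{proof}
We may assume $\mfP=\Spf R$. We compute the left hand side with the Frobenius twist $Y^{(p)}$ of $Y$ over $\oT$. A chart $U$ of $Y$ gives a chart $U^{(p)}$ of $Y^{(p)}$. Its ideal is generated by $\mfa$ and the $h^{(p)}$ for $h\in J$, where $h^{(p)}$ is obtained by raising the coefficients of $h$ to the $p$-th power. The maps $\phi(x)=(x_1^p,\dots,x_N^p)$ lift the relative Frobenius and define a morphism of \v Cech diagrams.

Let $A$ be an $(\eta,\rho)$-algebra and let $\lambda^p>\eta\geq|p|$. Since $h^{(p)}\circ\phi\equiv h^p$ modulo $p$, we have $\phi^{-1}([U^{(p)}]_{\lambda^p})=[U]_\lambda$, and likewise for larger radii. By Proposition~\ref{prop:comparison}, it suffices to show that
\[
\phi^*\colon\Omega^\dagger_{\lambda^p}(U^{(p)}/A)\longrightarrow\Omega^\dagger_\lambda(U/A)
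\]
is a quasi-isomorphism for each chart $U$. We may check this after extending scalars from $K$ to $K(\zeta_p)$.

Let $\Gamma$ be the group of $N$-tuples $\zeta$ of $p$-th roots of unity, acting by $x_i\mapsto\zeta_ix_i$. The target of $\phi^*$ is a free module over the functions of the source, with basis the forms $x^a\,dx_I$, where $0\leq a_i<p$ and $I\subset\{1,\dots,N\}$. These are eigenvectors for $\Gamma$, and the invariant ones are exactly the forms $p^{-\#I}\phi^*(dx_I)$. So $\phi^*$ is an isomorphism onto the subcomplex of $\Gamma$-invariants.

On the other hand, $|\zeta x-x|\leq|p|^{1/(p-1)}\leq\lambda$ on the unit polydisc. By Proposition~\ref{prop:homotopy}, $\Gamma$ acts trivially on cohomology. As taking $\Gamma$-invariants is exact in characteristic zero, $\phi^*$ is a quasi-isomorphism.
\end{proof}

\subsection{Berthelot's conjecture}

\begin{cor}\label{cor:main}
Let $f\colon X\to S$ be a smooth and proper morphism of $k$-varieties and let $q\geq0$. As $(T,\oT,\mfP)$ ranges over the proper frames over $S$, the modules $R^qf_{\rig*}(X/(T,\oT,\mfP))$, with their base change and Frobenius maps, form an overconvergent $F$-isocrystal on $S$. Each of them is a vector bundle on $\tube{T}^\dagger_\mfP$.
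\end{cor}

\begin{proof}
By Corollary~\ref{cor:crystal}, the modules are locally free of finite rank and the base change maps are invertible. These maps are compatible with composition by functoriality. We obtain an overconvergent isocrystal $\mcE$.

Consider a frame with structure map $a\colon T\to S$. By definition, the value of $F_S^*\mcE$ on it is the value of $\mcE$ on the same frame, with structure map $F_S\circ a$ and with its $W(k)$-structure twisted by the Frobenius automorphism. This twist does not affect the complex \eqref{eq:def}. Since $F_S\circ a=a\circ F_T$, the value in question is $R^qf_{\rig*}(X_T^{(p)}/(T,\oT,\mfP))$. The relative Frobenius commutes with base change, so the isomorphisms of Proposition~\ref{prop:frobenius} are compatible with morphisms of frames. They define the required isomorphism $F_S^*\mcE\simeq\mcE$.
\end{proof}

\begin{rmk}
The properness of $\oT$ played no role. Of the ring $R$ we used only that it is noetherian and that its image in an affinoid algebra lies in a noetherian ring of definition $A_0$. The proof is therefore the same if $\mfP$ is only locally formally of finite type over $W(k)$.
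\end{rmk}

\end{document}
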